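\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\numberwithin{equation}{section}

\newcommand{\cP}{\mathscr{P}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cN}{\mathscr{N}}
\newcommand{\cT}{\mathscr{T}}
\newcommand{\cB}{\mathscr{B}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Conv}{Conv}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title{Simple Orbit Polytopes of Finite Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Renner determined, in terms of the Dynkin diagram, when the convex hull of
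an orbit of a Weyl group is a simple polytope. We extend his theorem to
arbitrary finite groups $G\subseteq O(V)$. If $\lambda$ is generic among the
points with its stabilizer, as every point is for a Weyl group, then
$\Conv(G\cdot\lambda)$ is simple exactly when it has the face lattice of a
Coxeter orbit polytope satisfying Renner's condition. For irreducible $G$ it
is then equal to such a polytope. For arbitrary $\lambda$ we give a necessary
and sufficient condition that reduces the problem to groups without
reflections. It settles the problem for every irreducible group that contains a
reflection. At non-generic points new simple polytopes appear in every
dimension $n\geq 4$. Some come from diagram automorphisms and some from
perfect codes.
\end{abstract}

\section*{Introduction}

Let $G$ be a finite group of isometries of a Euclidean vector space $V$, and
let $\lambda\in V$. The {\bf orbit polytope}
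\[
\cP_\lambda=\Conv(G\cdot\lambda)
\]
is {\bf simple} if the number of edges at each vertex equals its dimension.
For rational data this means that the associated projective toric variety
is rationally smooth.

Suppose that $G=W$ is a Weyl group with simple reflections $S$, that $\lambda$
is dominant, and that $\cP_\lambda$ is full-dimensional. Let
$J=\{s\in S\;|\;s\lambda=\lambda\}$. Renner \cite[Theorem 3.2]{R} proved that
$\cP_\lambda$ is simple if and only if $J$ has the following property, which
makes sense for any finite Coxeter system.

\begin{definition}\label{smooth.def}
A subset $J\subseteq S$ is {\em combinatorially smooth} if
\begin{enumerate}
\item each connected component $C$ of $J$ is of type $A$, exactly one bond
joins $C$ to $S\setminus J$, and this bond starts at an end node of $C$;
\item no node of $S\setminus J$ is joined to two components of $J$.
\end{enumerate}
\end{definition}

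The resulting toric varieties $X(J)$ have been studied from several sides.
Golubitsky \cite{Go} computes Betti numbers in type $A$, and Montagard and
Rittatore \cite{MR} decide which of them are Gorenstein Fano. Gaetz \cite{Ga}
solves the analogous problem of simplicity for generic torus orbit closures in
Schubert varieties of type $A$. In all of this work the group is a Weyl
group.

Orbit polytopes of other groups are much less orderly; see Babai \cite{Ba} and
Friese and Ladisch \cite{FL}. Reflection groups are known to reappear under
strong metric hypotheses. Winter \cite{Win} shows that vertex-transitive
zonotopes are permutahedra, and the preprint \cite{U} classifies simple {\em
uniform} polytopes by means of the reflections in their edges. We make no
metric assumption. One difficulty is that the face lattice of $\cP_\lambda$
is no longer determined by the stabilizer of $\lambda$; see Onn \cite{On}.
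This leads to the following notion.

\begin{definition}\label{generic.def}
Let $H$ be the stabilizer of $\lambda$ in $G$. We call $\lambda$ {\em generic}
if, for all $\mu\in V^H$ close to $\lambda$, the map $g\lambda\mapsto g\mu$
induces an isomorphism between the face lattices of $\cP_\lambda$ and $\cP_\mu$.
\end{definition}

The stabilizer $H$ is arbitrary here. The non-generic points with stabilizer
$H$ lie in a proper algebraic subset of $V^H$. For a reflection group
every point is generic.

We prove two extensions of Renner's theorem, each of which contains it. The
first is Theorem \ref{generic.thm}. For {\em any} finite group and any generic
$\lambda$, the polytope $\cP_\lambda$ is simple if and only if it has the face
lattice of the orbit polytope of a combinatorially smooth subset of a finite
Coxeter system. If $G$ is irreducible, then $G\cdot\lambda$ is itself an
orbit of a reflection group, although $G$ need not contain a single reflection.
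The Coxeter system is built from the $2$-faces of $\cP_\lambda$ in
Theorem \ref{local.thm}.

The second is Theorem \ref{all.thm}, which applies to every group and {\em every}
point. Let $W\subseteq G$ be the subgroup generated by the reflections. The
theorem describes the simple polytopes $\cP_\lambda$ in terms of the Coxeter
diagram of $W$, a sequence of truncations, and the smaller orbit polytope
$\cP_\lambda\cap V^W$. This is a complete answer when $V^W=0$, and in particular
for irreducible groups containing a reflection. Corollary \ref{list.cor}
makes it explicit for Weyl groups extended by a diagram automorphism.

One might hope that the word ``generic" could be deleted from the first theorem.
This is possible in dimension at most three and in no higher dimension
(Corollary \ref{sharp.cor}). What we leave open is the classification at
non-generic points of groups without reflections. Example \ref{codes.ex} shows
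that it has to accommodate the Hamming and Golay codes.

\section{$G$-invariant Polytopes}\label{one.sec}

Throughout, $n=\dim V\geq 1$, $\cP=\cP_\lambda$, and $H=G_\lambda$ is the
stabilizer of $\lambda$. We assume that $\dim\cP=n$. This is arranged by
subtracting the barycentre and passing to the span of the orbit. Then $V^G=0$
and $0$ is an interior point of $\cP$. The points of $G\cdot\lambda$ lie on a
sphere, so they are all vertices. Each facet $F$ has an equation
$\langle x,u_F\rangle=1$, and $gu_F=u_{gF}$. We let $\Sigma$ be the normal fan
of $\cP$, and
\[
\sigma=\{x\in V\;|\;\langle x,\lambda\rangle\geq\langle x,g\lambda\rangle
\;\text{for all}\;g\in G\}
\]
its cone at $\lambda$. This cone contains $\lambda$ in its interior and is
generated by the $u_F$ with $\lambda\in F$. The polytope $\cP$ is simple exactly when
$\sigma$ is simplicial.

The face lattice of $\cP_\mu$ is determined by the signs of the finitely many
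polynomials $\det(g_1\mu-g_0\mu,\dots,g_n\mu-g_0\mu)$. So $\lambda$ is generic
unless it is a zero of one of these polynomials that does not vanish identically
on $V^H$. If $G$ is a reflection group, then $\Sigma$ is constant on each open
face of a chamber, and every point is generic. We refer to \cite{Hum} for
standard facts on reflection groups.

For the rest of this section $\cP$ is simple. The {\bf label} of a directed
edge is its $G$-orbit. A label $a$ determines the length of the edge and the
label $\bar a$ of the reversed edge. The multiset of labels of the $n$ edges
directed away from a vertex is the same at all vertices. If $v$ is a vertex of
a facet $F$, exactly one edge leaves $F$ at $v$. We write $a_F(v)$ for its label.

\begin{proposition}\label{linear.prop}
Let $\cP$ be simple. The following are equivalent.
\begin{enumerate}
\item $\lambda$ is generic.
\item For each facet $F$ and each label $a$, there is a linear function that
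equals $1$ at the vertices $v$ of $F$ with $a_F(v)=a$, and $0$ at the other
vertices of $F$.
\item $\dim V^H=\sum_F\dim V^{G_F}$, where $F$ runs over representatives of the
$G$-orbits of facets and $G_F$ is the stabilizer of $F$.
\end{enumerate}
\end{proposition}
\begin{proof}
The normals of the facets through $\lambda$ form a basis of $V$ that is permuted by
$H$, and the labels correspond to the $H$-orbits on this basis. So for
$\xi\in V^H$ and $g\lambda\in F$, the number $\langle g\xi,u_F\rangle$ depends
only on the label $a_F(g\lambda)$, and every real function on the set of labels
arises from a unique $\xi$. Thus {\em 2} says that for each $\xi\in V^H$ there
are vectors $\dot u_F$ with
\begin{equation}\label{derivative.equ}
\langle g\xi,u_F\rangle=-\langle g\lambda,\dot u_F\rangle
\quad\text{whenever}\;g\lambda\in F.
\end{equation}
The vertices of $F$ span $V$. So the $\dot u_F$ are unique if they exist, and then
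$g\dot u_F=\dot u_{gF}$.

Assume {\em 1}. For small $t$, the points $g(\lambda+t\xi)$ with $g\lambda\in F$
span a hyperplane $\langle x,u_F(t)\rangle=1$. By Cramer's rule $u_F(t)$ is
smooth in $t$. Differentiating at $t=0$ gives (\ref{derivative.equ}), and hence {\em 2}.

The families $(u'_F)$ with $gu'_F=u'_{gF}$ form a vector space whose dimension
is the sum in {\em 3}. Since $\cP$ is simple, for a family close to $(u_F)$ the
inequalities $\langle x,u'_F\rangle\leq 1$ define a $G$-invariant polytope with
the same face lattice as $\cP$. This polytope is $\cP_\mu$, where
$\mu=\Phi(u')\in V^H$ is the vertex corresponding to $\lambda$. The differential
of $\Phi$ at $(u_F)$ sends $(\dot u_F)$ to the vector $\xi$ satisfying
(\ref{derivative.equ}). It is therefore injective, and it is surjective exactly
when {\em 2} holds. So {\em 2} and {\em 3} are equivalent. They imply that the
image of $\Phi$ contains a neighbourhood of $\lambda$, which gives {\em 1}.
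\end{proof}

For an edge $e=vw$, let $s_e$ be the orthogonal reflection that interchanges $v$
and $w$. These reflections are the basic tool in the work of Manecke and Sanyal
\cite{MS} on inscribed polytopes. We call $e$ a {\bf mirror edge} if $s_e$
carries the neighbours of $v$ onto the neighbours of $w$.

\begin{lemma}\label{arc.lem}
Let $e$ be a side of a $2$-face $R$. If the two sides of $R$ adjacent to $e$
have the same length, then $s_e$ interchanges them.
\end{lemma}
\begin{proof}
The reflection $s_e$ preserves the plane of $R$ and the circle through the
vertices of $R$. The two sides cut off arcs whose angles have sum less than
$2\pi$. Their chords are equal, so the arcs are equal.
\end{proof}

\begin{lemma}\label{mirror.lem}
If every edge of $\cP$ is a mirror edge, then the reflections $s_e$ generate a
finite group $W$ that is normalized by $G$, and $W\cdot\lambda=G\cdot\lambda$.
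\end{lemma}
\begin{proof}
Write $N(x)$ for the set of neighbours of a vertex $x$. Fix $s=s_e$, and let $Z$
be the set of vertices $x$ for which $sx$ is a vertex and $sN(x)=N(sx)$. It
contains the ends of $e$. Let $x\in Z$ and $y\in N(x)$. Then $sx$ and $sy$ are
the ends of an edge, with reflection $ss_{xy}s$. Hence
\[
N(sy)=ss_{xy}sN(sx)=ss_{xy}N(x)=sN(y),
\]
and $y\in Z$. The graph of $\cP$ is connected, so $s$ permutes the vertices.
Connectedness also shows that $W$ is transitive on the vertices. Finally $G$
permutes the $s_e$ by conjugation.
\end{proof}

\section{Transitive Fans}\label{two.sec}

A complete simplicial fan is {\bf transitive} if it is $G$-invariant and $G$ is
transitive on its maximal cones. We identify a simplicial cone with the set of
unit vectors on its rays.

\begin{definition}\label{admissible.def}
Let $\cB$ be a $G$-orbit of cones of dimension at least two in a transitive fan,
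and let $B_1,\dots,B_k$ be the members of $\cB$ that lie in a maximal cone
$\kappa$. Assume that the $B_i$ are pairwise disjoint, and that $G_\kappa$ is
transitive on $B_1\times\dots\times B_k$. The star subdivision at all the
vectors $\sum_{u\in B}u$, $B\in\cB$, is then called an {\em admissible subdivision}.
\end{definition}

The new maximal cones in $\kappa$ are obtained by replacing one element of each $B_i$ by
the sum of $B_i$. So the new fan is again transitive. For the normal fan of a simple
orbit polytope, the operation amounts to truncating an orbit of faces to a small
common depth. The result is another simple orbit polytope.

We show that a transitive fan can be refined in no other way. Let
$(\eps_i)_{i\in I}$ be a basis of a real vector space, with coordinates $x_i$,
and put $\eps_A=\sum_{i\in A}\eps_i$. Let $\cT$ be a simplicial fan whose support is
the cone $\kappa$ generated by this basis. The maximal cones of $\cT$ are its
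{\bf tiles}. A ray of $\cT$ is {\bf central} if it lies in every tile.

\begin{lemma}\label{blocks.lem}
Distinct central rays have disjoint supports in $I$. Suppose further that a group
$K$ permutes the basis, preserves $\cT$, and is transitive on the tiles.
\begin{enumerate}
\item There is a $K$-invariant partition of $I$ into {\bf blocks} $B$ such that
the central rays are spanned by the vectors $\eps_B$.
\item $\cT$ refines the star subdivision of $\kappa$ at these vectors, and $K$
is transitive on the transversals of the partition. Each block lies in one
$K$-orbit.
\item Every ray of $\cT$ is spanned by $\eps_A$ for some $A\subseteq I$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix $i$. Some tile has a facet in the hyperplane $x_i=0$, and only one ray of
that tile has $x_i>0$. So $i$ is in the support of at most one central ray.

The vector $\eps_I$ lies in the relative interior of a unique cone of $\cT$.
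This cone is $K$-stable, so it is a face of every tile. Thus $\eps_I$ is a sum
of vectors on central rays. These have disjoint supports, which gives {\em 1}.

Let $\tau$ be a tile and $B$ a block. The facet of $\tau$ opposite to $\eps_B$
lies in no other tile, since that tile would also contain $\eps_B$. So this
facet lies in a hyperplane $x_i=0$, and necessarily $i\in B$. The indices found
in this way form a transversal $Y$, and the non-central rays of $\tau$ lie in
the face $x_Y=0$ of $\kappa$. Hence $\tau$ is contained in the cone $\kappa_Y$
generated by the $\eps_B$ and the $\eps_j$ with $j\notin Y$. The cones $\kappa_Y$ are
the maximal cones of the star subdivision. Each is therefore a union of tiles,
and so $K$ is transitive on the transversals. In particular, two transversals
that differ in a single block meet every $K$-orbit in the same number of
points. This proves {\em 2}.

The tiles in $\kappa_Y$ are the sums of the central rays with the tiles of the
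face $x_Y=0$. The stabilizer of $Y$ is transitive on the latter. So {\em 3}
follows by induction on $|I|$.
\end{proof}

\begin{proposition}\label{factor.prop}
Let $\Delta$ and $\Delta'$ be transitive fans. The following are equivalent.
\begin{enumerate}
\item $\Delta'$ refines $\Delta$.
\item $\Delta'$ is obtained from $\Delta$ by a finite, possibly empty, sequence
of admissible subdivisions.
\end{enumerate}
\end{proposition}
\begin{proof}
Only one implication needs proof, so assume {\em 1}. Lemma \ref{blocks.lem}
applies to each maximal cone $\kappa$ of $\Delta$, with $K=G_\kappa$. If all blocks
are singletons, then $\Delta'=\Delta$. Otherwise let $B$ be a block of
the largest size. We claim that $B$ is a block of every maximal cone that contains it.

The maximal cones containing $B$ are connected through common facets containing
$B$. So let $B$ be a block of $\kappa$, and let $\kappa'$ share with $\kappa$ a
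facet $\rho\supseteq B$. A block of $\kappa$ or $\kappa'$ that lies in $\rho$
gives a central ray for the subdivision of $\rho$. Hence $B$ is equal to, or disjoint
from, each block of $\kappa'$ that lies in $\rho$. Just one block $B'$ of
$\kappa'$ does not lie in $\rho$. If $B$ were not a block of $\kappa'$, it
would be a proper subset of $B'$. This contradicts the choice of $B$ and proves
the claim.

It follows that the $G$-translates of $B$ in any maximal cone are blocks of that cone.
By part {\em 2} of Lemma \ref{blocks.lem}, the orbit of $B$ defines an
admissible subdivision of $\Delta$, and $\Delta'$ refines it. The number of
maximal cones has increased, so the process ends with $\Delta'$.
\end{proof}

\section{Coxeter Diagrams and Simple Polytopes}\label{three.sec}

In this section $\lambda$ is arbitrary, and $W$ is a normal subgroup of $G$
generated by reflections. Write $V_0=V^W$ and $V_1=V_0^\perp$, and let
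$\pi:V\to V_1$ be the projection. Choose a closed chamber $\cC$ of $W$ that contains
$\lambda$, with simple reflections $S$ and inward unit normals $\alpha_s$. Put
$x_s=\langle x,\alpha_s\rangle$, and let $(\omega_s)$ be the basis of $V_1$ dual
to $(\alpha_s)$. For $A\subseteq S$ we write $\omega_A=\sum_{s\in A}\omega_s$.
The stabilizer $\Gamma$ of $\cC$ acts on $S$ by diagram automorphisms, and
$G=W\rtimes\Gamma$. Let
\[
J=\{s\in S\;|\;s\lambda=\lambda\},\qquad \sigma^+=\sigma\cap\cC.
\]

For $s\notin J$, the inequality $\langle x,\lambda\rangle\geq\langle
x,s\lambda\rangle$ shows that $x_s\geq 0$ on $\sigma$. Also $\sigma$ is
$W_J$-stable. Therefore
\begin{equation}\label{sigma.equ}
\sigma^+=\{x\in\sigma\;|\;x_t\geq 0\;\text{for all}\;t\in J\},
\qquad \sigma=W_J\cdot\sigma^+.
\end{equation}
So the translates of $\sigma^+$ are the maximal cones of the common refinement
$\Sigma^+$ of $\Sigma$ and the fan of chambers of $W$. Since $\lambda$ is
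interior to $\sigma$, each hyperplane $x_t=0$ with $t\in J$ supports a facet of
$\sigma^+$.

Let $\lambda_0$ be the component of $\lambda$ in $V_0$. Projection to $V_0$ is averaging over $W$, so
$\cP\cap V_0=\Conv(\Gamma\cdot\lambda_0)$ is an orbit polytope in $V_0$. We let
$\Sigma_0$ be its normal fan. The cone of $\Sigma_0$ at $\lambda_0$ is
$\sigma_0=\sigma^+\cap V_0$, which is a face of $\sigma^+$.

Let $\Sigma_1$ be a $G$-invariant complete fan in $V_1$, and let
$\theta:V_1\to V_0$ be a $G$-equivariant map that is linear on its cones. The
{\bf twisted product} of $\Sigma_0$ and $\Sigma_1$ is the fan with cones
\[
\kappa_0+\{x+\theta(x)\;|\;x\in\kappa_1\},\qquad
\kappa_0\in\Sigma_0,\;\kappa_1\in\Sigma_1.
\]
Combinatorially it is the ordinary product. If $V_0=0$ it is just $\Sigma_1$.

\begin{proposition}\label{twisted.prop}
The following are equivalent.
\begin{enumerate}
\item $\sigma^+$ is simplicial.
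\item $\cP\cap V_0$ is simple, and $\Sigma^+$ is a twisted product of $\Sigma_0$
and a fan $\Sigma_1$ that is obtained from the Coxeter fan of $W$ in $V_1$ by
admissible subdivisions.
\end{enumerate}
\end{proposition}
\begin{proof}
Clearly {\em 2} implies {\em 1}. Assume {\em 1}. Then $\sigma_0$ is simplicial,
so $\cP\cap V_0$ is simple. The maximal cones of $\Sigma^+$ in $\cC$ are the
$\Gamma$-translates of $\sigma^+$. Each has the form $\kappa_0+\rho$, where
$\kappa_0$ is a maximal cone of $\Sigma_0$ and $\rho$ is spanned by the
$\dim V_1$ rays outside $V_0$.

Consider the facet of $\kappa_0+\rho$ opposite to a ray of $\kappa_0$. It contains
$\rho$, and $\pi(\rho)$ spans $V_1$, so it is not in the boundary of $\cC$. The
cone on its other side also has $\dim V_0$ rays in $V_0$. That cone is therefore
$\kappa_0'+\rho$, where $\kappa_0'$ is the corresponding neighbour of $\kappa_0$ in
$\Sigma_0$. By connectedness, each $\rho$ occurs with every maximal cone of
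$\Sigma_0$.

Now fix $\kappa_0$. Modulo its span $V_0$, the cones in $\cC$ that contain
$\kappa_0$ form a simplicial fan with support $\cC\cap V_1$. So the cones
$\rho$ project onto the tiles of a subdivision of $\cC\cap V_1$. Their union
is the graph of a $\Gamma$-equivariant map $\theta:\cC\cap V_1\to V_0$ that is linear on each
tile. Extend the subdivision and $\theta$ to $V_1$ by the action of $W$. We obtain a
transitive fan $\Sigma_1$ that refines the Coxeter fan, and Proposition
\ref{factor.prop} applies.
\end{proof}

Suppose that these conditions hold. We apply Lemma \ref{blocks.lem} to the subdivision
of $\cC\cap V_1$, with the basis $(\omega_s)$ and $K=\Gamma$. It gives a family $\cN$
of subsets of $S$ such that the rays of $\sigma^+$ are those of $\sigma_0$
together with the rays through
\[
\tilde\omega_A=\omega_A+\theta(\omega_A),\qquad A\in\cN.
\]
Let $t\in J$. Since $x_t=0$ supports a facet of $\sigma^+$, exactly one member
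$B(t)$ of $\cN$ contains $t$, and the reflection $t$ fixes all rays of
$\sigma^+$ except the one through $\tilde\omega_{B(t)}$. The block containing $t$ belongs to $\cN$, so $B(t)$ is that block.
Distinct elements of $J$ give distinct facets, and hence distinct blocks.

Let $m_{st}$ be the order of $st$, and put $c_{st}=2\cos(\pi/m_{st})$ for $s\neq t$. Thus
$0\leq c_{st}<2$. From $\alpha_t=\omega_t-\frac12\sum_{s\neq t}c_{st}\omega_s$
we get, for $B=B(t)$,
\begin{equation}\label{wall.equ}
\tilde\omega_B+t\tilde\omega_B
=2\omega_{B\setminus\{t\}}+\sum_{s\neq t}c_{st}\omega_s+2\theta(\omega_B).
\end{equation}

\begin{theorem}\label{all.thm}
Let $G\subseteq O(V)$ be any finite group, and keep the notation above. The following
are equivalent.
\begin{enumerate}
\item $\cP_\lambda$ is a simple polytope.
\item The following three conditions hold.
\begin{enumerate}
\item $\cP_\lambda\cap V_0$ is simple, and $\Sigma^+$ is a twisted product of
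$\Sigma_0$ and a fan obtained from the Coxeter fan by admissible subdivisions.
\item Each connected component $C$ of $J$ is of type $A$. It can be numbered
$t_1,\dots,t_{k-1}$ along its diagram so that $B(t_i)=\{t_i\}$ for $i<k-1$, and so
that $t=t_{k-1}$ and $B=B(t)$ satisfy one of the following.
\begin{enumerate}
\item $B=\{t\}$, and no node of $C\setminus\{t\}$ is joined to a node outside $C$.
\item $C=\{t\}$, $|B|\geq 2$, and $B$ is either a set of isolated nodes or a
connected component of $S$ with two nodes.
\item $C\cup B$ is a connected component of $S$ of type $D_l$, $l\geq 3$, and $B$
consists of two or more end nodes joined to $t_{k-2}$.
\end{enumerate}
\item For each $C$, numbered in this way, there is $z_C\in V_0$ with
$\theta(\omega_{B(t_i)})=iz_C$ for all $i$, and the vectors
\[
q_C=2\omega_{B\setminus\{t\}}+\sum_{s\notin C}c_{st}\omega_s+kz_C
\]
span distinct rays of $\sigma^+$.
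\end{enumerate}
\end{enumerate}
\end{theorem}
\begin{proof}
Assume {\em 1}. The unit vectors on the rays of $\sigma$ form a basis that is permuted by
$W_J$. A reflection that permutes a basis is a transposition. So $W_J$ is the
product of the symmetric groups of its orbits on this basis. Each component $C$
of $J$ belongs to one orbit $\{u_1,\dots,u_k\}$. We number the orbit so that
$C=\{t_1,\dots,t_{k-1}\}$, where $t_i$ interchanges $u_i$ and $u_{i+1}$ and
$\alpha_{t_i}$ is a positive multiple of $u_i-u_{i+1}$. Let $y_i$ be the
coordinate of $u_i$. By (\ref{sigma.equ}), $\sigma^+$ is defined by the
inequalities $y_1\geq\dots\geq y_k\geq 0$, taken over all orbits. So $\sigma^+$ is
simplicial, and {\em (a)} follows from Proposition \ref{twisted.prop}.

The rays of $\sigma^+$ that belong to $C$ are spanned by $p_i=u_1+\dots+u_i$, $1\leq i\leq k$.
With $p_0=0$ we have
\begin{equation}\label{string.equ}
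p_i+t_ip_i=p_{i-1}+p_{i+1},\qquad 1\leq i\leq k-1.
\end{equation}
For $i<k$ the vector $p_i$ is moved by $t_i$, so it is a positive multiple of
$\tilde\omega_{B_i}$, where $B_i=B(t_i)$. Put $B_0=\emptyset$.

Let $i\leq k-2$, and compare the $V_1$-components of (\ref{wall.equ}) and
(\ref{string.equ}). The right side of (\ref{string.equ}) has support
$B_{i-1}\cup B_{i+1}$, which is disjoint from $B_i$. Hence $B_i=\{t_i\}$, and the
neighbours of $t_i$ are exactly the elements of $B_{i-1}\cup B_{i+1}$. Since
$c_{t_it_{i+1}}=1$, the multiples for $p_i$ and $p_{i+1}$ agree, and all bonds at
$t_i$ are simple. We rescale the $u_i$ so that $p_i=\tilde\omega_{B_i}$ for all $i<k$.

By (\ref{string.equ}), the $V_0$-components of $p_0,\dots,p_k$ form an arithmetic
progression $0,z_C,\dots,kz_C$. The case $i=k-1$ of (\ref{string.equ}) now gives
$p_k=q_C$. Different components belong to different orbits, so {\em (c)} holds.

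If $B=\{t\}$, we have proved {\em (i)}. Suppose that $|B|\geq 2$. Since $q_C$
spans a ray of $\sigma^+$, the nonzero coefficients of the $\omega_s$ in $q_C$
are all equal. They are at least $2$ on $B\setminus\{t\}$ and less than $2$
elsewhere. So every neighbour of $t$ outside $C$ lies in $B$, and $c_{st}$ is
the same for all $s\in B\setminus\{t\}$. Recall that $B$ is a block and lies in one
$\Gamma$-orbit. Its stabilizer in $\Gamma$ is therefore transitive on it.

Let $k=2$. If the common value of $c_{st}$ is zero, then $t$ is isolated, and so
is every node of $B$. Otherwise the nodes of $B$ are pairwise joined and have no
other neighbours. The diagram is a forest, so $|B|=2$. This is {\em (ii)}.

Let $k\geq 3$. All nodes of $B$ are joined to $t_{k-2}$, so no two of them are
joined to each other. Hence $t$ is an end node, and so is every node of $B$. Then
$C\cup B$ is a connected component of $S$. It is a simply laced path with
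two or more end nodes attached at one end, so it has type $D_l$. This is {\em (iii)}.

Conversely, assume {\em 2}. For each $C$ put $p_0=0$,
$p_i=\tilde\omega_{B(t_i)}$ for $1\leq i<k$, and $p_k=q_C$. In each of the three
cases of {\em (b)}, formula (\ref{wall.equ}) and {\em (c)} give
(\ref{string.equ}). The vector $q_C$ involves no $\omega_s$ with $s\in J$.
So the $p_i$ with $i\geq1$, taken over all $C$, span distinct rays of $\sigma^+$.

Put $u_i=p_i-p_{i-1}$. These vectors, together with generators of the remaining
rays of $\sigma^+$, form a basis of $V$. The reflection $t_i$ fixes every ray of
$\sigma^+$ except that of $p_i$. By (\ref{string.equ}) it interchanges $u_i$ and
$u_{i+1}$ and fixes the other basis vectors. In this basis $\sigma^+$ is the part
of the positive orthant where $y_1\geq\dots\geq y_k$ for each $C$. Hence
$\sigma=W_J\cdot\sigma^+$ is the whole orthant, and $\cP_\lambda$ is simple.
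\end{proof}

\begin{remark}
Take for $W$ the subgroup generated by all reflections of $G$. If $W\neq 1$, then
$\cP\cap V_0$ is an orbit polytope of smaller dimension, and the theorem can be
applied to it in turn. The process ends with a point or with a group that has no
reflections. If $G$ is irreducible and contains a reflection, then $V_0=0$, and
$\theta$ and the $z_C$ disappear from the statement.
\end{remark}

The first corollary is Renner's theorem, with the non-crystallographic groups included.

\begin{corollary}\label{renner.cor}
If $G=W$, then $\cP_\lambda$ is simple if and only if $J$ is combinatorially smooth.
\end{corollary}
\begin{proof}
Here $V_0=0$, $\Sigma^+$ is the Coxeter fan, and $\cN$ consists of the singletons.
Only case {\em (i)} can occur. Condition {\em (c)} says that $t$ has exactly one
neighbour outside $C$, and that different components have different such neighbours.
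\end{proof}

\begin{corollary}\label{list.cor}
Let $W$ be of type $A_n$ $(n\geq 4)$, $E_6$ or $F_4$, with $V_0=0$. Let $\gamma$ be
the isometry that induces the nontrivial symmetry of the Coxeter diagram, and let
$G=W\rtimes\langle\gamma\rangle$. Assume that $\gamma\lambda\neq\lambda$. Then
$\cP_\lambda$ is simple if and only if both of the following hold.
\begin{enumerate}
\item $\lambda-\gamma\lambda$ is a positive multiple of $\alpha_a-\alpha_b$, for
some node $a$ and $b=\gamma(a)$.
\item $J=J'$ or $J=J'\sqcup C$. Here $J'$ is combinatorially smooth and
contains neither $b$ nor a neighbour of $b$, and $C$ is a component of $J$ of one of the
following two kinds.
\begin{enumerate}
\item $A_n$, $n$ odd. $C$ is the middle node, and $a,b$ are its neighbours.
\item $E_6$. $C$ consists of the branch node and the short arm, and $a,b$ are the
other two neighbours of the branch node.
\end{enumerate}
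\end{enumerate}
\end{corollary}
\begin{proof}
The hyperplane orthogonal to $\lambda-\gamma\lambda$ cuts $\cC$ into $\sigma^+$
and $\gamma\sigma^+$. By Lemma \ref{blocks.lem}, these are simplicial exactly when
the hyperplane is $x_a=x_{\gamma(a)}$ for some $a$. This is {\em 1}. Then
$\cN$ consists of $\{a,b\}$ and the singletons other than $\{b\}$, and $a\notin J$
because two members of $\cN$ contain $a$. Cases {\em (ii)} and {\em (iii)} of Theorem
\ref{all.thm} do not occur in these types, so simplicity requires $b\notin J$. What remains is that each
component of $J$ be of type $A$ and have outside neighbours at one end only, and that
the sets of outside neighbours be distinct members of $\cN$. The set $\{a,b\}$
arises exactly for the two kinds of component listed.
\end{proof}

\begin{example}
Let $G=S_6\times\{\pm1\}$ act on the vectors of sum zero in $\R^6$, and let
$\lambda=(4,4,-1,-1,-2,-4)$. Then $\lambda-\gamma\lambda=(0,2,-2,-2,2,0)$, so
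$a=s_2$ and $b=s_4$. The set $J=\{s_1,s_3\}$ is not combinatorially smooth.
Nevertheless $\cP_\lambda$ is simple, by case {\em (a)}. It has dimension $5$, with $360$
vertices and $32$ facets.
\end{example}

\begin{example}
The sequence of subdivisions can be long. Let $S$ be the set of points of the
projective space of $\mathbb{F}_q^r$, and let
$G=\{\pm1\}^S\rtimes PGL_r(q)$ act on $\R^S$. Choose an ordered basis
$b_1,\dots,b_r$ in $S$ and numbers $1>c_1>\dots>c_r>0$. Let $\lambda$ have
coordinate $1-c_i$ at $b_i$ and coordinate $1$ elsewhere. By the greedy
algorithm \cite{Ed}, $\sigma=\sigma^+$ is defined by
\[
0\leq x_{b_1}\leq\dots\leq x_{b_r},\qquad
x_{b_{i(p)}}\leq x_p\quad(p\neq b_1,\dots,b_r),
\]
where $i(p)$ is the least $i$ with $p\in\langle b_1,\dots,b_i\rangle$. There are
$|S|$ inequalities, so $\cP_\lambda$ is simple. The family $\cN$ contains the
complements of all the subspaces $\langle b_1,\dots,b_i\rangle$, $0\leq i<r$.
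\end{example}

\begin{example}
Let a regular $m$-gon be given by $\langle y,u_i\rangle\leq 1$, and consider
\[
\{(y,d)\in\R^2\times\R^m\;|\;|d_i|\leq 1-\langle y,u_i\rangle\;\text{for all}\;i\}.
\]
This is a case of the doubling construction of \cite{BBCG}. It is a simple orbit
polytope for the extension of $W=\{\pm1\}^m$ by the dihedral group. Here
$V_0=\R^2$ and $\theta(\omega_i)=u_i$. The set $J$ consists of two isolated
nodes, and their vectors $q_C=2u_i$ span the two rays of $\sigma_0$.
\end{example}

\section{The Coxeter System of a Simple Polytope}\label{four.sec}

In this section $P$ is any simple $n$-polytope, and no group is given. Each edge
of a simple $3$-polytope has two {\bf end faces}, namely the $2$-faces that meet it in a
single vertex. We say that the $3$-polytope has {\bf equal ends} if, for every
edge, these two faces have the same number of sides.

Let $E(v)$ be the set of edges of $P$ at $v$. For distinct $e,f\in E(v)$, let
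$m(e,f)$ be the number of sides of the $2$-face that they span. For an edge $e=vw$
define the {\bf transport} $\tau_e:E(v)\to E(w)$ as follows. It fixes $e$, and it sends
$f\neq e$ to the other edge at $w$ of the $2$-face spanned by $e$ and $f$. Thus
$f$ and $\tau_ef$ leave the same facet. These maps are the perspectivities of
Joswig \cite{Jo}.

The proof below adapts the classical covering argument for the presentation of a
reflection group. When all $m(e,f)\leq 4$ it recovers the known fact that $P$ is
combinatorially a product of simplices; see \cite{Wie}.

\begin{theorem}\label{local.thm}
Let $P$ be a simple polytope. The following are equivalent.
\begin{enumerate}
\item Every $3$-face of $P$ has equal ends.
\item $P$ is combinatorially equivalent to $\Conv(W\cdot\mu)$, where $(W,S)$ is a
finite Coxeter system and $\mu$ has stabilizer $W_J$ for a combinatorially
smooth $J\subseteq S$.
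\end{enumerate}
\end{theorem}
\begin{proof}
Assume {\em 2}. The ends of an edge of $\Conv(W\cdot\mu)$ are interchanged by a
reflection in $W$. This reflection preserves every face containing the edge, which gives {\em 1}.

Assume {\em 1}. Then every transport preserves the function $m$. Number the edges at one
vertex by $[n]=\{1,\dots,n\}$, and let $(m_{ij})$ be the resulting matrix. A
{\em frame} at $v$ is a bijection $\phi:[n]\to E(v)$ with
$m(\phi(i),\phi(j))=m_{ij}$ for all $i\neq j$. Define involutions $r_i$ of the set
of frames, acting on the right, by $\phi\cdot r_i=\tau_{\phi(i)}\circ\phi$. A
permutation $x$ of $[n]$ that preserves $(m_{ij})$ acts by $\phi\cdot x=\phi\circ x$,
and $xr_ix^{-1}=r_{x(i)}$.

The alternating product $r_ir_jr_i\cdots$ with $m_{ij}$ factors carries a frame
once around a $2$-face. It restores the edges that leave this face, because each
is determined by the facet that it leaves. It restores the two edges in the face if
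$m_{ij}$ is even, and interchanges them if $m_{ij}$ is odd. Thus
\begin{equation}\label{holonomy.equ}
\underbrace{r_ir_jr_i\cdots}_{m_{ij}}=
\begin{cases}1&\text{if $m_{ij}$ is even,}\\ (i\;j)&\text{if $m_{ij}$ is odd.}\end{cases}
\end{equation}
In particular, the transposition $(i\;j)$ preserves the matrix whenever $m_{ij}$ is odd.

Let $N_1,N_2,\dots$ be the connected components of the graph on $[n]$ formed by
the pairs with $m_{ij}$ odd. Then $\prod_a\Sym(N_a)$ preserves the matrix. So
$m_{ij}$ has a constant odd value $p_a$ within $N_a$, and a constant even value
$2q_{ab}$ between $N_a$ and $N_b$.

We now define $(W,S)$. Order each $N_a$. Let $J$ consist of the transpositions of
consecutive elements of the $N_a$, with the usual relations of type $A$. Add one
generator $s_a$ for each $a$. If $|N_a|\geq2$, the product of $s_a$ with the first transposition of
$N_a$ is to have order $p_a$. The generator $s_a$ is to commute with the rest of $J$, and
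$s_as_b$ is to have order $q_{ab}$. Then $|S|=n$, $W_J=\prod_a\Sym(N_a)$, and $J$
satisfies the conditions of Definition \ref{smooth.def}.

Let $s_a$ act on frames as $r_i$, where $i$ is the first element of $N_a$. If
$t=(i\;j)$ and $p$ is odd, then
\[
(r_it)^p=(\underbrace{r_ir_j\cdots r_i}_{p})\,t.
\]
So (\ref{holonomy.equ}) shows that the defining relations hold, and $W$ acts on
the frames. The generator $s_a$ commutes with the stabilizer of $i$ in $W_J$.
Hence there are well-defined elements $\rho_{x(i)}=xs_ax^{-1}$ of $W$, $x\in W_J$,
and $\rho_j$ acts as $r_j$. Conjugating the defining relations by $W_J$ shows
that the $\rho_j$ satisfy (\ref{holonomy.equ}) in $W$.

Let $\mathscr{G}$ be the connected graph on $W/W_J$ in which $wW_J$ is joined to
the cosets $w\rho_iW_J$. Fix a frame $\phi_0$, and send $wW_J$ to the vertex of the frame
$\phi_0\cdot w$. This maps the neighbours of a coset bijectively to the
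neighbours of its image, so $\mathscr{G}$ covers the graph of $P$. By
(\ref{holonomy.equ}) for the $\rho_i$, all lifts of the boundary of a $2$-face
are closed paths. The $2$-skeleton of $P$ is simply connected. Hence the covering
is an isomorphism, and $W$ is finite.

Choose $\mu$ with stabilizer $W_J$ in the reflection representation of $W$. Every
component of $S$ meets $S\setminus J$, so $\Conv(W\cdot\mu)$ has dimension $n$.
Its edges are the translates of the segments $[\mu,s\mu]$, $s\in S\setminus J$,
because its normal cone at $\mu$ is $W_J\cdot\cC$. So it has the $n$-regular graph
$\mathscr{G}$, and it is simple. By the theorem of Blind and Mani \cite{BM}, two simple
polytopes with isomorphic graphs have isomorphic face lattices. This proves {\em 2}.
\end{proof}

\begin{remark}
The minimal representatives of the $n$ cosets $\rho_iW_J$ form the set $S^J$
of \cite{R}. So the proof recovers Renner's descent system $(W^J,S^J)$ from the
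$2$-faces at a single vertex.
\end{remark}

\section{Generic Orbits and Simple Polytopes}\label{five.sec}

We call a $2$-face {\bf big} if it has at least five sides. A nonconstant affine
function on a polygon takes each value at no more than two vertices. So if $\cP$ is simple and
$\lambda$ is generic, Proposition \ref{linear.prop} has the following
consequences for a $2$-face $R$ of a facet $F$.
\begin{enumerate}
\item[(L1)] If $R$ is big, then $a_F$ is constant on $R$.
\item[(L2)] If $R$ is a quadrilateral and $a_F$ is not constant on $R$, then $a_F$
takes one value on one side of $R$ and another value on the opposite side.
\end{enumerate}

\begin{lemma}\label{prism.lem}
Let $Q$ be a simple $3$-polytope in which no vertex lies on two big faces. Then
$Q$ is combinatorially a tetrahedron or a prism. In particular it has equal ends.
\end{lemma}
\begin{proof}
If there is no big face, Euler's formula shows that $Q$ has at most six faces.
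It is then a tetrahedron, a triangular prism or a cube. Otherwise let $R$ be a
big face, with vertices $v_i$ in cyclic order. Let $v_i'$ be the neighbour of $v_i$
outside $R$. The faces adjacent to $R$ are not big, so $v_i'$ and $v_{i+1}'$ are
equal or adjacent.

Suppose that $v_1'=v_2'=p$, and let $p'$ be the third neighbour of $p$. The faces
adjacent to $R$ along $v_0v_1$ and $v_2v_3$ both contain $p'$. If the first is a
triangle, then $p'=v_0$, and the second meets $R$ in more than an edge. This is impossible. So the first
is a quadrilateral, and by symmetry so is the second. Hence $p'$ is adjacent to
$v_0$ and $v_3$. The face spanned by these two edges meets $R$ in the nonadjacent
vertices $v_0$ and $v_3$, which is again impossible.

So all faces adjacent to $R$ are quadrilaterals. The neighbours of $v_i'$ are then
$v_i$, $v_{i-1}'$ and $v_{i+1}'$, and $Q$ is a prism.
\end{proof}

\begin{proposition}\label{ends.prop}
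If $\cP$ is simple and $\lambda$ is generic, then every $3$-face $Q$ of $\cP$ has
equal ends.
\end{proposition}
\begin{proof}
By Lemma \ref{prism.lem} we may assume that some vertex $v_0$ lies on two big
faces of $Q$.

Let $F$ be a facet containing $Q$. If $a_F$ were not constant on $Q$, Proposition
\ref{linear.prop} would give a nonconstant affine function on $Q$ with values $0$
and $1$ at the vertices. Each big face would be one of its two extreme level
sets, and so distinct big faces would be disjoint. Hence $a_F$ is constant on $Q$.
It follows that the multiset $\{a,b,c\}$ of labels of the three edges of $Q$ directed
away from a vertex is the same at all vertices of $Q$.

Each $2$-face $R$ of $Q$ is $Q\cap F$ for a unique facet $F$ of $\cP$. Write $a_R$ for
the restriction of $a_F$ to $R$. It is the label of the edge of $Q$ that leaves
$R$. Call $R$ {\em constant} if $a_R$ is constant. In that case the pair of labels
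of the two sides of $R$ at a vertex does not depend on the vertex. The labels in this pair
are therefore permuted by reversal. Big faces are constant, by (L1).

We first show that reversal fixes $a$, $b$ and $c$. Let the two big faces at $v_0$
have the pairs $\{a,b\}$ and $\{a,c\}$. If $\bar a\neq a$, then $b=c=\bar a$. Then
$Q$ has twice as many directed edges with label $\bar a$ as with label $a$, which
is absurd. So $\bar a=a$, and consequently $\bar b=b$ and $\bar c=c$.

Next we show that all faces of $Q$ are constant. Let $e$ be an edge of $Q$, and let
$R,R'$ be the faces containing it. The label of $e$ is the same at both ends, so the
multiset $\{a_R,a_{R'}\}$ is the same at both ends. Thus $a_R$ changes along $e$
if and only if $a_{R'}$ does. In that case call $e$ {\em twisted}. Let $Z$ be the
set of vertices that lie on twisted edges.

A nonconstant face is a triangle or a quadrilateral, and all its vertices are in $Z$. This is
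clear for a triangle, and it follows from (L2) for a quadrilateral. A vertex in $Z$
lies on two nonconstant faces, and these contain its three neighbours. So $Z$ is
either empty or contains all vertices. But $v_0$ lies on two constant faces, so
$v_0\notin Z$. Hence $Z$ is empty, and all faces are constant.

In each face of $Q$, the two sides adjacent to a given side now have equal length.
By Lemma \ref{arc.lem}, for every edge $e=vw$ of $Q$, the reflection $s_e$
carries the edges of $Q$ at $v$ to those at $w$. So every face of $Q$ is
equiangular, and the two end faces of $e$ have the same angle. They therefore have
the same number of sides.
\end{proof}

\begin{lemma}\label{big.lem}
If $\cP$ is simple and $\lambda$ is generic, then every side of a big $2$-face is a
mirror edge.
\end{lemma}
\begin{proof}
Let $e$ be a side of the big face $R$. By (L1), $a_F$ is constant on $R$ for all
facets $F\supseteq R$. Hence the pair of labels of the two sides of $R$ at a vertex is
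constant too. So the two sides of $R$ adjacent to $e$ have equal length. In any other
$2$-face through $e$, the two sides adjacent to $e$ leave one and the same facet
$F\supseteq R$. They therefore have the same label and the same length. Now apply Lemma
\ref{arc.lem}.
\end{proof}

\begin{theorem}\label{generic.thm}
Let $G\subseteq O(V)$ be any finite group, and let $\lambda$ be generic. The following
are equivalent.
\begin{enumerate}
\item $\cP_\lambda$ is a simple polytope.
\item $\cP_\lambda$ is combinatorially equivalent to $\Conv(W\cdot\mu)$, where
$(W,S)$ is a finite Coxeter system and $\mu$ has stabilizer $W_J$ for a
combinatorially smooth $J\subseteq S$.
\end{enumerate}
If $G$ is irreducible on $V$, they are also equivalent to the following.
\begin{enumerate}
\item[3.] There is a finite reflection group $W\subseteq O(V)$, normalized by $G$,
such that $G\cdot\lambda=W\cdot\lambda$ and the stabilizer of $\lambda$ in $W$ is
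$W_J$ for a combinatorially smooth $J$.
\end{enumerate}
\end{theorem}
\begin{proof}
Proposition \ref{ends.prop} and Theorem \ref{local.thm} show that {\em 1} implies
{\em 2}. Corollary \ref{renner.cor} shows that {\em 2} implies {\em 1}. Clearly
{\em 3} implies {\em 2}. So assume that $G$ is irreducible and that $\cP$ is simple. By
Lemma \ref{mirror.lem} and Corollary \ref{renner.cor}, it suffices to show that every
edge is a mirror edge.

Call an edge {\em big} if it is a side of a big $2$-face. Let $U(v)\subseteq V$ be
spanned by the directions of the big edges at $v$. Transport preserves $m$, so it
preserves bigness. Let $e=vw$ be an edge, and let $f\neq e$ be a big edge at $v$.

If $e$ is big, the direction of $\tau_ef$ lies in the span of $e$ and $f$, and hence in
$U(v)$. Suppose that $e$ is not big. Then $m(e,f)\leq 4$. If $m(e,f)$ were $3$, the
transposition of $e$ and $f$ would preserve $m$, by (\ref{holonomy.equ}), and $e$
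would be big. So $e$ and $f$ span a quadrilateral, in which $\tau_ef$ is opposite to
$f$. By Lemma \ref{big.lem}, $s_f$ interchanges the ends of $\tau_ef$. Hence
$\tau_ef$ is parallel to $f$.

In both cases $U(w)\subseteq U(v)$. So $U=U(v)$ is independent of $v$, and it is
$G$-invariant. If $U=V$, every edge is big, and we are done by Lemma \ref{big.lem}.

Otherwise $U=0$, and there are no big faces. In the proof of Theorem
\ref{local.thm} we then have $p_a=3$ and $q_{ab}=2$ throughout. So $\cP$ is combinatorially a
product of simplices, say of $k$ of them. Its $n+k$ facets fall into $k$ classes
$Z_1,\dots,Z_k$, namely the minimal sets of facets with empty intersection. The group $G$
permutes these classes, and so it permutes the vectors $z_a=\sum_{F\in Z_a}u_F$.
Their span is $0$ or $V$. If it is $V$, then $k=n$ and the $z_a$ form a basis.
Their sum is then a nonzero vector of $V^G$, which is impossible. So all $z_a$ are zero.

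It follows that $x\mapsto(\langle x,u_F\rangle)_F$ is an equivariant isomorphism from $V$
onto the space of vectors $(y_F)$ whose sum over each class is zero. It carries $\cP$
to the polytope defined by $y_F\leq 1$, which is an orthogonal product of regular simplices.
Since $G$ is irreducible, its invariant inner product is unique up to a scalar. So this
map is a similarity, and again every edge of $\cP$ is a mirror edge.
\end{proof}

Irreducibility is needed for {\em 3}. The rotations through $\pi$ about three orthogonal axes form a group
whose generic orbit polytope is a tetrahedron with no plane of symmetry.

\begin{corollary}\label{toric.cor}
Let $G$ act on a rational vector space, and let $\lambda$ be a generic rational
point. If the toric variety of $\cP_\lambda$ is rationally smooth, then the group $W$ in part 2 of
Theorem \ref{generic.thm} can be taken to be a Weyl group. The variety has the
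same Betti numbers as Renner's variety $X(J)$.
\end{corollary}
\begin{proof}
Choose a rational invariant inner product. The polytope is simple, and by Lemma
\ref{big.lem} its big faces are equiangular. For a big face with $m$ sides, the
product of the reflections in two consecutive sides is a rational map that rotates
the plane of the face through $4\pi/m$. So $\cos(4\pi/m)$ is rational, and $m$ is
$6$, $8$ or $12$. Hence all $p_a$ are $3$ and all $q_{ab}$ lie in $\{2,3,4,6\}$, so $W$ is a Weyl
group. The Betti numbers of the toric variety of a simple polytope depend only on its
face numbers \cite[Section 5.2]{Fu}.
\end{proof}

\begin{corollary}\label{sharp.cor}
The equivalence of 1 and 2 in Theorem \ref{generic.thm} holds for all $G$ and all
$\lambda$, generic or not, if and only if $n\leq 3$.
\end{corollary}
\begin{proof}
For $n\leq2$ condition {\em 1} of Theorem \ref{local.thm} is empty. For $n=3$ the three
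face sizes at a vertex are the same at both ends of an edge, so $\cP$ has equal ends.

For $n=4$ take the orthogonal product of two congruent equilateral triangles, with its symmetry
group of order $72$. The stabilizer of a vertex is transitive on the four facets at
that vertex. So truncating all vertices is admissible, and it gives a simple orbit
polytope. One of its facets is a triangular prism with all corners cut off. There each
triangle is adjacent to one hexagon and two octagons, so this facet does not have
equal ends. For $n>4$ take the product of this example with a cube.
\end{proof}

We finish with non-generic examples for groups without reflections.

\begin{example}\label{codes.ex}
Let $\mathscr{H}\subseteq\{0,1\}^n$ be a binary Hamming code with $n\geq 7$ and $r=1$,
or the binary Golay code with $n=23$ and $r=3$. These are linear codes of minimum distance $2r+1$,
and every vertex of the cube is within distance $r$ of exactly one codeword. Their
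permutation groups, $GL_l(2)$ for $n=2^l-1$ and $M_{23}$, are $(r+1)$-transitive. See \cite{McS}.
For a codeword $c$, the function $d(x,c)=\sum_i|x_i-c_i|$ is affine on the cube. Define
\[
P=\{x\in[0,1]^n\;|\;d(x,c)\geq r+\tfrac14\;\text{for all}\;c\in\mathscr{H}\}.
\]
No point of the cube lies on two of the cutting hyperplanes, and no vertex of the cube
survives. So the vertices of $P$ are the points where a cutting hyperplane crosses
an edge of the cube, and $P$ is simple. Each vertex is obtained from a codeword by
flipping $r$ coordinates and moving one more by $\frac14$. Hence the group $G$ of
symmetries of the cube that preserve $\mathscr{H}$ is transitive on the vertices of $P$.

This group contains no reflection. A reflection of the cube changes at most two
coordinates, so it would have to fix every codeword. But any two coordinates take all four
values on $\mathscr{H}$, so no mirror of the cube contains the code.

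Choose a set $Y$ of $r+2$ coordinates that is not contained in the support of a codeword of weight
$2r+1$. Let three coordinates $x_i,x_j,x_k$ in $Y$ vary, set the rest of $Y$ equal to $1$, and set
all other coordinates equal to $0$. In this $3$-cube the zero codeword removes the region
$x_i+x_j+x_k<\frac54$. Each of the four remaining corners is at distance exactly $r$
from a codeword, and it is the point of the $3$-cube nearest to that codeword. So these corners
are cut off at depth $\frac14$. In the resulting $3$-face of $P$, the triangle at $(1,1,0)$ is
adjacent to one quadrilateral and two octagons. By Theorem \ref{local.thm}, $P$ is not
combinatorially equivalent to an orbit polytope of a reflection group.

For $n=7$ the polytope has $672$ vertices and $30$ facets. For the Golay code it has
$2^{12}\cdot\binom{23}{3}\cdot 20$ vertices and $4142$ facets.
\end{example}

\end{document}
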